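\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate, fullpage}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large \textbf{Null rotations and the image of the\\[.3em] (para-)HK/QK correspondence}}\\[1.5em]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent We extend the HK/QK and para-HK/QK correspondences to rotations of every type, including the null rotations that occur in the para case. We then determine exactly which germs of (para-)quaternionic K\"ahler manifolds with a Killing vector field lie in the image. In particular, para-quaternionic K\"ahler manifolds with a nilpotent moment map are locally equivalent to a class of para-hyper-K\"ahler manifolds with a null rotation. In dimension four and in definite signature every Killing vector field is obtained near a generic point. We list all signatures in which this holds, and give counterexamples in all the others.
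\end{abstract}

\section*{Introduction}

The HK/QK correspondence of Haydys \cite{Ha} turns a hyper-K\"ahler manifold with a rotating Killing vector field $Z$ into a quaternionic K\"ahler manifold of the same dimension with a Killing vector field $X$. It has been extended to indefinite metrics \cite{ACM,ACDM}, and described in terms of twistor spaces \cite{Hi2} and of twists \cite{MS}. Dyckmanns and Vaughan \cite[Thm.\ 1]{DV} carried it over to para-geometries. Following them we treat both cases at once, writing $\A$ for the quaternions if $\varepsilon=-1$ and for the split quaternions if $\varepsilon=+1$.

\begin{definition}\label{def}
An \emph{$\varepsilon$-hyper-K\"ahler} manifold is a pseudo-Riemannian manifold with a parallel action of $\A$ on its tangent bundle such that $\im\A$ acts by skew-symmetric endomorphisms. An \emph{$\varepsilon$-quaternionic K\"ahler} manifold $(M',g',Q)$ is a pseudo-Riemannian manifold of dimension $4n$, with $\nu:=scal/(4n(n+2))\neq0$, together with a parallel bundle $Q$ of skew-symmetric endomorphisms that is locally the image of $\im \A$ under an action of $\A$. If $n=1$ we also require that $g'$ be Einstein and that the half of its Weyl tensor belonging to $Q$ vanish.
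\end{definition}

The theorem of \cite{DV} assumes that $Z$ is nowhere null and preserves a complex or a para-complex structure. For $\varepsilon=+1$ this leaves out a case. The rotation induced by $Z$ lies in $\mathfrak{sl}(2,\R)$, so besides being elliptic or hyperbolic it can be nilpotent. We then call it a \emph{null rotation}. The image of the correspondence is also left open in \cite{DV}. For $\varepsilon=-1$ an inverse is given by a hyper-K\"ahler quotient of the Swann bundle \cite{Ha,APP,D}, which requires the lift $\hat X$ of $X$ to be non-null. One would like every $\varepsilon$-quaternionic K\"ahler manifold with a Killing vector field to be obtained locally, and for $\varepsilon=-1$ this is sometimes stated without qualification, for instance in the introduction of \cite{CST}.

In this paper we address both points. Theorem \ref{thm1} constructs the correspondence for Killing vector fields with an arbitrary rotation, and even for homotheties. For a null rotation, generated by a nilpotent endomorphism $J$, it applies both when $Z$ is non-null and when $JZ=0$. Theorem \ref{thm2} shows that the germ of a pair $(M',X)$, with moment map $\mu$, lies in the image if and only if it is of one of the following three kinds:
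\begin{enumerate}[(A)]
\item $\mu$ is invertible and $\hat X$ is non-null. These come from elliptic and hyperbolic rotations, and are the only germs reached in \cite{DV}.
\item $\mu$ is nilpotent and non-zero. These come from null rotations with $JZ=0$.
\item $\mu$ is invertible, $\hat X$ is null, and a certain two-form $\Lambda_X$ vanishes. These come from tri-holomorphic vector fields.
\end{enumerate}
In cases (A) and (B) the $\varepsilon$-hyper-K\"ahler data can be recovered from $(M',X)$ (Proposition \ref{prop:unique}). Theorem \ref{thm3} then decides the general statement. Every Killing vector field is obtained near a generic point if the dimension is four or the metric is definite. This fails for para-quaternionic K\"ahler manifolds in every dimension $4n\geq8$, and we find all indefinite quaternionic signatures in which it fails. We do not classify the exceptional pairs. As an application, we write down para-quaternionic K\"ahler metrics of kind (B) that depend on an arbitrary function of $n$ variables.

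Both directions are reductions of manifolds of dimension $4n+4$, namely an $\varepsilon$-quaternionic K\"ahler bundle $\tilde M$ over the $\varepsilon$-hyper-K\"ahler manifold $M$, and the Swann cone $N$ over $M'$:
\[
\begin{tikzcd}[column sep=9mm,row sep=5mm]
\tilde M_{4n+4}\arrow{d} & P \arrow[hook']{l}\arrow[hook]{r}\arrow{dl}\arrow{dr} & N_{4n+4}\arrow{d}\\
M_{4n} & & M'_{4n}
\end{tikzcd}
\]
The use of $\tilde M$ is due to Fowdar \cite{F}. In positive definite signature he lifted rotating, tri-holomorphic and homothetic vector fields to $\tilde M$, and obtained the HK/QK correspondence as a quaternionic K\"ahler quotient \cite{GL}. For the para-quaternionic quotient see \cite{V}, and for $N$ see \cite{S,DJS}. The main new ingredient here is reduction by null vectors whose $\A$-span is two-dimensional, in which case $P$ has dimension $4n+2$. In dimension four, self-dual Einstein metrics with a null Killing vector field were found explicitly by Chudecki and Przanowski \cite{CP} (see also \cite{DT}), and neutral hyper-K\"ahler metrics with a null rotation were described by the dKP equation in \cite{DMT}. To our knowledge no correspondence for null rotations has been given before.

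\section{The $\varepsilon$-HK/QK correspondence for arbitrary rotations}

Put $V:=\im\A$, $\langle p,q\rangle:=\re(p\bar q)$ and $|q|^2:=q\bar q\in\R$. Thus $q$ is invertible if and only if $|q|^2\neq0$. For $\varepsilon=+1$ we identify $\A$ with the real $2\times2$ matrices. Then $|q|^2=\det q$, and every non-zero proper left ideal has dimension two. For $\A$-valued one-forms we write $(\alpha\wedge\gamma)(U,W)=\alpha(U)\gamma(W)-\alpha(W)\gamma(U)$.

A \emph{Hermitian module} is a finite-dimensional left $\A$-module $T$ with a non-degenerate $\A$-valued form $h$ such that $h(pU,W)=p\,h(U,W)$ and $h(W,U)=\overline{h(U,W)}$. We write $h=g+\omega$ with $g$ real and $\omega$ imaginary, so that
\begin{equation}\label{eq:go}
g(vU,W)=-\langle v,\omega(U,W)\rangle\;,\qquad v\in V\;.
\end{equation}
A $V$-valued two-form that arises in this way will be called \emph{$\varepsilon$-quaternionic}. It determines the module structure and $g$. Indeed, for orthogonal invertible $v,w\in V$, the action of $v^{-1}w$ is the endomorphism relating the non-degenerate forms $\langle v,\omega\rangle$ and $\langle w,\omega\rangle$. Replacing $\omega$ by $b\omega b^{-1}$ changes neither $g$ nor the space $Q$ of endomorphisms given by $V$.

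\begin{lemma}\label{lem:lin}
Let $Y\neq0$ be an element of a Hermitian module $T$, and let $K:=\ker\omega(Y,\cdot)$.
\begin{enumerate}[(a)]
\item If $g(Y,Y)\neq0$, then $K$ has codimension three and $\omega|_K$ has kernel $\R Y$. The induced form on $K/\R Y$ is $\varepsilon$-quaternionic, with metric induced by $g-g(Y,\cdot)^2/g(Y,Y)$.
\item If $bY=0$ for some $b\neq0$, then $K=(\A Y)^\perp$ has codimension two and $\omega|_K$ has the two-dimensional kernel $\A Y$. The induced form on $K/\A Y$ is $\varepsilon$-quaternionic, with metric induced by $g$.
\item In all other cases $K$ has codimension three, and the form induced on $K/\R Y$ is not $\varepsilon$-quaternionic.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:go} we have $K=(VY)^\perp$. In case (a) this is $\R Y\oplus(\A Y)^\perp$, and the claim follows.

In case (b) we have $b\,g(Y,Y)=h(bY,Y)=0$, so $\A Y$ is isotropic. The annihilator of $Y$ is a two-dimensional left ideal. It is not contained in $V$, since $\re(qb)=0$ for all $q$ would force $b=0$. Hence $VY=\A Y$, and $h$ descends to a non-degenerate form on the module $(\A Y)^\perp/\A Y$.

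In case (c) the space $\A Y\subset K$ is four-dimensional, and $\omega(vY,U)=g(Y,U)v$ for $v\in V$, $U\in K$. If $v\neq0$ and $w\perp v$ is invertible, then $vY\notin\R Y$ lies in the kernel of $\langle w,\omega\rangle|_K$. So this form is degenerate on $K/\R Y$.
\end{proof}

To a $V$-valued one-form $A$ we associate $D:=d+[A,\cdot]$ and the curvature $F:=dA+A\wedge A$. The gauge transform of $A$ by an $\A^\times$-valued function $u$ is $uAu^{-1}-\im(du\,u^{-1})$, and its curvature is $uFu^{-1}$. For a vector field $Y$ and a $V$-valued function $\chi$, Cartan's formula shows that
\begin{equation}\label{eq:cartan}
\cL_YA=[\chi,A]-d\chi\qquad\Longrightarrow\qquad D(A(Y)+\chi)=-\iota_YF\;.
\end{equation}
On an $\varepsilon$-quaternionic K\"ahler manifold, a local action of $\A$ gives an $\varepsilon$-quaternionic form $\omega'$ and a unique $A$ with $\nabla\omega'+[A,\omega']=0$. We use the standard identity
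\begin{equation}\label{eq:std}
F=\frac{\nu}{2}\,\omega'\;,
\end{equation}
see \cite[Prop.\ 5]{AC} and \cite[Rem.\ 1]{DV}. For $n>1$ it holds whenever $Q$ is parallel. For $n=1$ it expresses the curvature condition in Definition \ref{def}. We always multiply $g'$ by a constant, possibly negative, so that $\nu=2$.

\begin{lemma}\label{lem:desc}
Let $\Omega$ be a $V$-valued two-form on a manifold $P$ whose kernel $\cK$ has constant rank. Assume that $\Omega$ induces an $\varepsilon$-quaternionic form on $TP/\cK$.
\begin{enumerate}[(a)]
\item If $\Omega$ is closed, then $\cK$ is integrable and $\Omega$ descends to an $\varepsilon$-hyper-K\"ahler structure on the local leaf space.
\item If $\Omega$ is the curvature of $A$, then $\cK$ is integrable and the metric and the bundle $Q$ defined by $\Omega$ descend to an $\varepsilon$-quaternionic K\"ahler structure with $\nu=2$ on the local leaf space. On a transversal to $\cK$, its connection form is the restriction of $A$.
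\end{enumerate}
\end{lemma}

\begin{proof}
We first recall Hitchin's lemma \cite{Hi1} in pointwise form: if $\omega$ is $\varepsilon$-quaternionic and $d\omega=0$ at a point, then $\nabla\omega=0$ at that point. For a non-zero null $v\in V\otimes\mathbb C$, let $L_v$ be the kernel of $\langle v,\omega\rangle$. For sections $U,W$ of $L_v$ we have $\langle v,d\omega\rangle(U,W,\cdot)=-\langle v,\omega\rangle([U,W],\cdot)$, so $[U,W]\in L_v$ at the point. The eigenbundles of an invertible $w\in V$ are the $L_v$ for the two null lines in $w^\perp\otimes\mathbb C$. Thus the Nijenhuis tensor of $w$ and the differential of its fundamental form both vanish at the point, and hence so does $\nabla w$.

For a section $U$ of $\cK$ we have $\cL_U\Omega=0$ in case (a), and $\cL_U\Omega=-[A(U),\Omega]$ in case (b) by the Bianchi identity. So the flow of $U$ preserves $\cK$, the metric and $Q$, and we may pass to a transversal. Now (a) follows from Hitchin's lemma. In case (b) we apply a gauge transformation that makes $A$ vanish at a given point. Then $d\Omega=0$ there, so $\nabla\Omega=0$ there. By gauge covariance $\nabla\Omega+[A,\Omega]=0$ everywhere. Hence $Q$ is parallel and $F=\Omega$, and the claim follows from \eqref{eq:std}.
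\end{proof}

Now let $(M,g,\omega)$ be an $\varepsilon$-hyper-K\"ahler manifold of dimension $4n$. Let $\Sigma\to M$ be a principal bundle whose structure group is abelian with Lie algebra $V$, and let $\theta$ be a connection with $d\theta=\omega$. We omit pull-back symbols. Locally we can take $\Sigma=M\times V$ and $\theta=\theta_M+ds$, where $d\theta_M=\omega$. Let $X_v$ be the fundamental vector field with $\theta(X_v)=v$. On
\[
\pi:\tilde M:=\Sigma\times(\R\setminus\{0\})\longrightarrow M\;,
\]
with coordinate $t$ on the second factor, we define $A:=\theta/t$ and $\vartheta:=\theta-\frac12dt$. Since $\vartheta\wedge\bar\vartheta=dt\wedge\theta-\theta\wedge\theta$, the curvature of $A$ is
\begin{equation}\label{eq:F}
F=\frac1t\,d\theta-\frac1{t^2}\,\vartheta\wedge\bar\vartheta\;.
\end{equation}
The map $(d\pi,\vartheta)$ identifies $T\tilde M$ with $TM\oplus\A$. So $F$ is $\varepsilon$-quaternionic, with metric
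\[
\tilde g=\frac1t\,g-\frac2{t^2}\,|\vartheta|^2\;,
\]
and $\tilde M$ is $\varepsilon$-quaternionic K\"ahler by Lemma \ref{lem:desc}.

Let $Z$ be a vector field on $M$ such that
\begin{equation}\label{eq:Z}
\cL_Z\omega=a\,\omega+\omega\,\bar a
\end{equation}
for a constant $a\in\A$. On a connected manifold, every homothetic vector field that preserves $Q$ is of this form. It is Killing if and only if $\re a=0$, and its rotation is $\xi:=\im a$. A \emph{lift} of $Z$ is a vector field $\tilde Z$ on $\tilde M$ that projects to $Z$ and satisfies
\[
\cL_{\tilde Z}\theta=a\,\theta+\theta\,\bar a\;,\qquad \tilde Z(t)=2\re(a)\,t\;.
\]
Lifts exist locally and are unique up to adding some $X_v$. They are given by
\begin{equation}\label{eq:lift}
\tilde Z=Z+(as+s\bar a-\psi)\,\partial_s+2\re(a)\,t\,\partial_t\;,\qquad d\psi=\cL_Z\theta_M-a\theta_M-\theta_M\bar a\;.
\end{equation}
Given a lift, we define
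\[
P:=\{\theta(\tilde Z)=-t\xi\}\subset\tilde M\;,\qquad f_1:=|a|^2t-\tfrac12g(Z,Z)\;,\qquad \eta:=-\langle a,\vartheta\rangle-\tfrac12g(Z,\cdot)\;.
\]
Every point of $\tilde M$ lies in $P$ for exactly one local lift. We say that $p\in P$ is
\begin{itemize}
\item of \emph{type I} if $f_1(p)\neq0$,
\item of \emph{type II} if $a\neq0$, $|a|^2=0$ and $\bar aZ=0$ near $\pi(p)$.
\end{itemize}

\begin{theorem}\label{thm1}
Let $Z$ satisfy \eqref{eq:Z} for some $a\in\A$, and let $\tilde Z$ be a lift.
\begin{enumerate}[(i)]
\item The points of type I form a submanifold of dimension $4n+1$, on which we put $\cK:=\R\tilde Z$. The points of type II form a submanifold of dimension $4n+2$, on which we put $\cK:=\A\tilde Z$. In both cases $\cK$ is an integrable distribution of corank $4n$.
\item On every $4n$-dimensional submanifold $M'$ transversal to $\cK$, the form $\omega':=F|_{M'}$ defines an $\varepsilon$-quaternionic K\"ahler structure with $\nu=2$ and metric
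\begin{equation}\label{eq:gprime}
g'=\frac1t\left(g+\frac2{f_1}\,\eta^2-\frac2t\,|\vartheta|^2\right)\bigg|_{M'}\;,
\end{equation}
where the term containing $\eta$ is omitted for type II.
\item If $v\in V$ satisfies $av+v\bar a=0$, then $X_v$ is tangent to $P$. Its projection $X$ to $TM'$ along $\cK$ is Killing and preserves $Q$, and $D(v/t)=-\iota_X\omega'$. If $Z$ is Killing, one can take $v=\xi$.
\item Suppose that $f_1(p)=0$, and that $a$ is invertible or $\bar aZ\neq0$ at $\pi(p)$. Then $P$ is a submanifold of dimension $4n+1$ near $p$, but $F$ does not induce an $\varepsilon$-quaternionic form on $T_pP/\R\tilde Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\cL_{\tilde Z}A=[\xi,A]$. By \eqref{eq:cartan}, the function $\tilde\mu:=\theta(\tilde Z)/t+\xi$ satisfies $D\tilde\mu=-\iota_{\tilde Z}F$. Its zero set is $P$, and at points of $P$ we find
\[
d\tilde\mu=-\iota_{\tilde Z}F\;,\qquad\vartheta(\tilde Z)=-ta\;,\qquad\tilde g(\tilde Z,\cdot)=-\frac2t\,\eta\;,\qquad\tilde g(\tilde Z,\tilde Z)=-\frac2t\,f_1\;.
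\]
We apply Lemma \ref{lem:lin} to $Y=\tilde Z=(Z,-ta)\in TM\oplus\A$, for which $K=\ker d\tilde\mu$.

At a point of type I we are in case (a) of the lemma. So $\tilde\mu$ is a submersion there and $TP=K$. Lemma \ref{lem:desc}(b) gives (i) and (ii), and the metric $\tilde g-\tilde g(\tilde Z,\cdot)^2/\tilde g(\tilde Z,\tilde Z)$ is \eqref{eq:gprime}.

At a point $p$ of type II we have $\tilde Z\neq0$ and $\bar a\tilde Z=0$. We are therefore in case (b), and $d\tilde\mu$ has rank two at $p$. We must show that $P$ is smooth with tangent space $K$. The left annihilator of $a$ is the two-dimensional ideal $\A\bar a$, so it contains a non-zero $c\in V$. Then $ca=0$, $\langle c,\xi\rangle=0$, and $cZ=0$ near $\pi(p)$. Cartan's formula gives
\begin{equation}\label{eq:dthZ}
d(\theta(\tilde Z))=a\theta+\theta\bar a-\iota_Z\omega\;,
\end{equation}
and hence, by \eqref{eq:go},
\[
d\langle c,t\tilde\mu\rangle=-2\re(ca\theta)+g(cZ,\cdot)=0
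\]
near $p$. So $\tilde\mu$ takes values in the plane $c^\perp$ near $p$, and it is a submersion to that plane. Thus $P$ has codimension two and $TP=K$. Again (i) and (ii) follow from Lemma \ref{lem:desc}(b).

For (iii), Eq.\ \eqref{eq:dthZ} shows that $X_v$ is tangent to $P$. It preserves $A$, and hence $F$, $\cK$ and the structure on the leaf space. By \eqref{eq:cartan} we have $D(v/t)=-\iota_{X_v}F$. We restrict this to $M'$ and use that $X_v-X$ lies in the kernel of $F|_P$.

Under the hypotheses of (iv), $\tilde Z$ is null and is not annihilated by any $b\neq0$. So (iv) is case (c) of Lemma \ref{lem:lin}.
\end{proof}

\begin{remark}
Theorem 1 of \cite{DV} is the case of an invertible $a\in V$. To see this, use the notation of that paper, and let $J_\alpha$ be multiplication by $e_\alpha\in V$. Then $\omega=-\sum\omega_\alpha e_\alpha$ and $a=-\epsilon_1e_1$. Let $\Sigma$ be the product of their rank-one bundle with $e_1^\perp\ni s$, and put
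\[
\theta=-\epsilon_1\sum_\alpha\epsilon_\alpha\theta^P_\alpha e_\alpha+ds\;,\qquad\tilde Z=Z_1^P+[a,s]\,\partial_s\;.
\]
Then $P=\{s=0,\ t=-\epsilon_1f\}$ is their bundle, $f_1$ and $\eta$ agree with theirs, and \eqref{eq:gprime} is their metric multiplied by $-2\epsilon_1\operatorname{sign}f$. The vector field $Z$ is now allowed to become null.
\end{remark}

\begin{remark}
Let $a=\xi$ be a null rotation. Then $f_1=-\frac12g(Z,Z)$, so type I means that $Z$ is non-null, while type II means that $\xi Z=0$. By (iv), the construction fails at every point where $Z$ is null and $\xi Z\neq0$. For type I, Eq.\ \eqref{eq:dthZ} shows that $P$ lies over a level set of a Hamiltonian of $Z$ with respect to the degenerate form $\langle\xi,\omega\rangle$. The choice of level takes the place of the one-parameter deformation in \cite{DV}.
\end{remark}

\section{The image of the correspondence}

Let $(M',g',Q)$ be $\varepsilon$-quaternionic K\"ahler of dimension $4n$, with $\nu=2$. Let $X$ be a Killing vector field, by which we always mean one that preserves $Q$. Locally $\cL_X\omega'=[\chi,\omega']$ for a $V$-valued function $\chi$. Since $\omega'$ determines $A$, we get $\cL_XA=[\chi,A]-d\chi$. By \eqref{eq:cartan}, the \emph{moment map} $\mu:=A(X)+\chi$ satisfies
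\begin{equation}\label{eq:mu}
D\mu=-\iota_X\omega'\;.
\end{equation}
It is the only solution, because $D\mu_0=0$ implies $[\omega',\mu_0]=0$ and so $\mu_0=0$. We define
\[
\kappa:=g'(X,X)+2|\mu|^2\;.
\]
Where $|\mu|^2\neq0$ and $\kappa=0$, the vector field $X$ is non-null. There we put
\[
\cD:=(\A X)^\perp\;,\qquad\Lambda_X:=\big(dX^\flat+2\langle\mu,\omega'\rangle\big)\big|_{\cD}\;,\qquad X^\flat:=g'(X,\cdot)\;.
\]
None of $|\mu|^2$, $\kappa$, $\cD$ and $\Lambda_X$ depends on the local action of $\A$.

We will use the local Swann cone $N:=\A^\times\times M'$. With $q$ the coordinate on the first factor, we set
\[
t:=|q|^2\;,\qquad\Theta:=qA\bar q+\im(q\,d\bar q)\;,\qquad\vartheta:=\Theta-\tfrac12dt=-(dq-qA)\bar q\;.
\]
The form $\Theta/t$ is the gauge transform of $A$ by $q$, so its curvature is $q\omega'q^{-1}$. The computation \eqref{eq:F} therefore gives
\[
\Omega:=d\Theta=q\omega'\bar q+\frac1t\,\vartheta\wedge\bar\vartheta\;.
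\]
This is a closed $\varepsilon$-quaternionic form. So $N$ is $\varepsilon$-hyper-K\"ahler, with metric $\hat g=tg'+\frac2t|\vartheta|^2$, and $\vartheta$ is $\A$-linear. The lift $\hat X:=X-q\chi\,\partial_q$ preserves $\Theta$ and $t$, and
\begin{equation}\label{eq:hat}
\hat\mu:=\vartheta(\hat X)=q\mu\bar q\;,\qquad d\hat\mu=-\iota_{\hat X}\Omega\;,\qquad\hat g(\hat X,\hat X)=t\kappa\;.
\end{equation}
For $\xi\in V$, the vector field $Z_\xi:=\xi q\,\partial_q$ is the product of $\xi$ with the Euler field $q\,\partial_q$ in the module $TN$. It satisfies
\begin{equation}\label{eq:Zxi}
\cL_{Z_\xi}\Theta=[\xi,\Theta]\;,\qquad\vartheta(Z_\xi)=-t\xi\;,\qquad Z_\xi(\hat\mu)=[\xi,\hat\mu]\;.
\end{equation}

\begin{lemma}\label{lem:null}
Suppose that $|\mu|^2\neq0$ and $\kappa=0$ everywhere, and put $\hat\beta:=\hat g(\hat X,\cdot)$. Then $\A\hat X$ is isotropic and lies in the kernel of $d\hat\beta$. There is an isomorphism $(\A\hat X)^\perp/\A\hat X\cong\cD$ that identifies $\hat g$ with $tg'$ and $d\hat\beta$ with $t\Lambda_X$. If $g'$ is definite on $\cD$, then $\Lambda_X=0$.
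\end{lemma}

\begin{proof}
The endomorphism $B:=\nabla\hat X$ is skew-symmetric and $\A$-linear, and $d\hat\beta=2\hat g(B\cdot,\cdot)$. As $\hat X$ is everywhere null, $\A\hat X$ is isotropic and $B\hat X=0$. Hence $B(\A\hat X)=0$.

Since $\hat\mu$ is invertible, $\vartheta$ is injective on $\A\hat X$. So the lift of $\cD$ to $\ker\vartheta$ is a complement of $\A\hat X$ in $(\A\hat X)^\perp$. From $\hat\beta=tX^\flat+\frac2t\langle\hat\mu,\Theta\rangle$ we obtain $d\hat\beta=t(dX^\flat+2\langle\mu,\omega'\rangle)$ on $\ker\vartheta$. This proves the second claim.

Finally, $N$ is Ricci-flat and $\hat X$ has constant length, so Bochner's formula gives $\operatorname{tr}B^2=0$. The map $B$ vanishes on $\A\hat X$ and has image in $(\A\hat X)^\perp$. Therefore the skew-symmetric map $B_0$ that it induces on $(\A\hat X)^\perp/\A\hat X$ has $\operatorname{tr}B_0^2=0$. If this space is definite, then $B_0=0$.
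\end{proof}

We say that $(M',g',Q,X)$ is \emph{in the image} at $m\in M'$ if, near $m$, it is isomorphic to a quadruple given by Theorem \ref{thm1}(ii),(iii) with $v\neq0$.

\begin{theorem}\label{thm2}
The quadruple $(M',g',Q,X)$ is in the image at $m$ if and only if one of the following holds on a neighbourhood of $m$:
\begin{enumerate}[(A)]
\item $|\mu|^2\neq0$ and $\kappa\neq0$;
\item $\mu\neq0$ and $|\mu|^2=0$;
\item $|\mu|^2\neq0$, $\kappa=0$ and $\Lambda_X=0$.
\end{enumerate}
One can always take $Z$ to be Killing. Its rotation is invertible in case (A), null with $\xi Z=0$ in case (B), and zero in case (C). In case (C), $M'$ is locally the space $\tilde M_0$ over an $\varepsilon$-hyper-K\"ahler manifold $M_0$ of dimension $4n-4$, and $X=X_v$.
\end{theorem}

\begin{proof}
\emph{Necessity.} By Theorem \ref{thm1}(iii) we have $\mu=v/t$. If $v$ is null, this is (B). Otherwise, the equation $0=av+v\bar a=2\re(a)v+[\xi,v]$ forces $\re a=0$ and $\xi\in\R v$.

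If $\xi\neq0$, the points are of type I, and we may rescale $X$ so that $v=\xi$. Then $\eta(X_\xi)=-|\xi|^2$, and \eqref{eq:gprime} gives $\kappa=2(|\xi|^2)^2/(tf_1)\neq0$. This is (A).

If $a=0$, then $Z$ is non-null, and $\theta(\tilde Z)$ is a moment map for $Z$ on $M$ by \eqref{eq:dthZ}. On $P$ both $\theta$ and $t$ descend to the leaf space of $\tilde Z$. This leaf space is thus locally $\tilde M_0$, where $M_0$ is the $\varepsilon$-hyper-K\"ahler quotient of $M$ by $Z$, and $X=X_v$. On $\tilde M_0$ we have $\cD=\ker\vartheta$ and $X^\flat=-2\langle v,\theta\rangle/t^2$. Hence $\kappa=0$ and $\Lambda_X=0$, which is (C).

\medskip\noindent
\emph{Sufficiency.} Put $\xi:=\mu(m)$ and $P_\xi:=\hat\mu^{-1}(\xi)$. We work near $(1,m)\in P_\xi$. The derivative of $\hat\mu$ along the fibre of $N\to M'$ is $b\mapsto2\im(b\xi)$. In cases (A) and (C) it has rank three. In case (B) it has rank two, and $\hat\mu$ takes values in the two-dimensional null cone. So $P_\xi$ is a submanifold with $TP_\xi=\ker d\hat\mu$, and $P_\xi\to M'$ is a submersion. Its dimension is $4n+1$ in cases (A) and (C), and $4n+2$ in case (B). Both $\hat X$ and $Z_\xi$ are tangent to $P_\xi$.

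\emph{Cases (A) and (B).} By \eqref{eq:hat}, Lemma \ref{lem:lin}(a) applies to $\hat X$ in case (A). In case (B), $\iota_{\hat X}\Omega$ has rank two, so Lemma \ref{lem:lin}(b) applies. The kernel $\mathcal R$ of $\Omega|_{P_\xi}$ is $\R\hat X$ or $\A\hat X$, respectively. By Lemma \ref{lem:desc}(a), its local leaf space $\pi:P_\xi\to M$ is $\varepsilon$-hyper-K\"ahler of dimension $4n$. By \eqref{eq:Zxi}, $Z_\xi$ descends to a vector field $Z$ with $\cL_Z\omega=[\xi,\omega]$. In case (B), $TP_\xi$ is a submodule, $d\pi$ is $\A$-linear, and $\xi Z_\xi=0$ because $\xi^2=0$. Hence $\xi Z=0$.

Choose $\theta_M$ with $d\theta_M=\omega$. The form $\Theta-\theta_M$ on $P_\xi$ is closed, so it equals $ds$ for a function $s:P_\xi\to V$. The map
\[
\Phi:=(\pi,s,t):P_\xi\longrightarrow\tilde M
\]
pulls $\theta$ back to $\Theta$. It is an immersion, because $\vartheta(\mathcal R)$ is $\R\xi$ or $\A\xi$ and so has the same dimension as $\mathcal R$. It takes $\hat X$ to $X_\xi$. With $\psi$ as in \eqref{eq:lift},
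\[
d(Z_\xi(s))=\cL_{Z_\xi}(\Theta-\theta_M)=d([\xi,s]-\psi)\;.
\]
After adding a constant to $\psi$, the map $\Phi$ therefore takes $Z_\xi$ to a lift $\tilde Z$. By \eqref{eq:Zxi} its image lies in $P$.

In case (B) all points of $P$ are of type II. In case (A), $P$ has dimension $4n+1$ by Theorem \ref{thm1}(i),(iv). So in both cases $\Phi$ is a local diffeomorphism onto $P$, and
\[
\Phi^*F=q\omega'q^{-1}\;.
\]
In case (A), Theorem \ref{thm1}(iv) now shows that the points are of type I. In both cases the displayed identity shows that the leaves of $\cK$ correspond to the fibres of $P_\xi\to M'$, and that the induced structure on $M'$ is $(g',Q)$. Since $\hat X$ projects to $X$, the Killing vector fields agree as well.

\emph{Case (C).} On $P_\xi$ we have $\hat\beta(Z_\xi)=-2|\xi|^2\neq0$, and the kernel of $\hat\beta|_{P_\xi}$ is $(\A\hat X)^\perp$. By Lemma \ref{lem:null}, $d\hat\beta$ vanishes on this kernel, which is therefore integrable. Let $L$ be the leaf through $(1,m)$. It is transversal to $Z_\xi$, so $L\to M'$ is a local diffeomorphism.

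The kernel of $\Omega|_L$ is $\A\hat X$, and the quotient $(\A\hat X)^\perp/\A\hat X$ is a Hermitian module. By Lemma \ref{lem:desc}(a), the local leaf space $M_0$ is $\varepsilon$-hyper-K\"ahler of dimension $4n-4$, a point if $n=1$. Define $\Phi:L\to\tilde M_0$ as before. Since $\vartheta(\A\hat X)=\A$, it is a local diffeomorphism. It satisfies $\Phi^*F=q\omega'q^{-1}$ and takes $\hat X$ to $X_\xi$. So $(M',X)$ is locally $(\tilde M_0,X_\xi)$. By the first part of the proof, this is obtained from $M=M_0\times\A$ with $Z$ a real translation of $\A$.
\end{proof}

In cases (A) and (B) the two constructions are mutually inverse. Note that changing the signs of $\omega$, $\theta$, $t$ and $\tilde Z$ leaves $A$, $P$ and $X_\xi$ unchanged, so the assumption $t>0$ below is no restriction.

\begin{proposition}\label{prop:unique}
Let $(M',g',Q,X)$ be given by Theorem \ref{thm1} with $a=v=\xi\neq0$ and $t>0$. Assume that $\xi$ is invertible or that the points are of type II. Then $(M,\omega,Z)$ is locally isomorphic to the leaf space of $\ker\Omega|_{P_\xi}$, with the vector field induced by $Z_\xi$. In particular, $(M',g',Q,X)$ determines it locally, up to constant rescalings of $\omega$ and $Z$ and a constant conjugation of $\omega$.
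\end{proposition}

\begin{proof}
Let $\rho:P\to M'$ be the local projection along $\cK$. The curvature of $A|_P$ annihilates $\cK$. Parallel transport along the leaves therefore gives a function $u$ on $P$, with $|u|^2=1$ and $u|_{M'}=1$, such that $A|_P$ is the gauge transform of $\rho^*(A|_{M'})$ by $u$. The map $\Psi:=(\sqrt t\,u,\rho):P\to N$ satisfies $\Psi^*t=t$ and $\Psi^*\Theta=\theta$.

The function $\xi/t$ is $D$-parallel along $\cK$ and equals $\mu$ on $M'$. Hence $\xi/t=u(\rho^*\mu)u^{-1}$, that is $\Psi^*\hat\mu=\xi$. As $\vartheta$ is injective on $\cK$, the map $\Psi$ is an immersion. By dimension it is a local diffeomorphism onto $P_\xi$. It takes $\tilde Z$ to $Z_\xi$, since both project to zero in $M'$ and have the same value under $\vartheta$.

By \eqref{eq:lift}, $P$ is given by an equation $\varphi+[\xi,s]+t\xi=0$, with $\varphi$ a function on $M$. The rank of $(s,t)\mapsto[\xi,s]+t\xi$ equals the codimension of $P$, so $P\to M$ is a submersion. Its fibres are the leaves of the kernel of $\omega=\Psi^*\Omega$, which proves the first claim. For the second, note that the map $q\mapsto bq$ takes $P_\xi$ to $P_{b\xi\bar b}$ and pulls $\Omega$ back to $b\Omega\bar b$.
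\end{proof}

We can now decide when every Killing vector field is obtained. For $\varepsilon=-1$ let $(4k,4l)$ be the signature of $g'$ in the normalisation $\nu=2$, where $4k$ is the number of positive directions. Riemannian metrics of positive and of negative scalar curvature thus have $l=0$ and $k=0$, respectively.

\begin{theorem}\label{thm3}
Fix $\varepsilon$, the dimension $4n$ and the signature. The following are equivalent.
\begin{enumerate}[(i)]
\item Every connected $\varepsilon$-quaternionic K\"ahler manifold with a Killing vector field $X\not\equiv0$ is in the image at all points of a dense open subset.
\item Either $\varepsilon=+1$ and $n=1$, or $\varepsilon=-1$ and $k=0$, or $\varepsilon=-1$ and $l\leq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:mu}, the zero set of $\mu$ has empty interior. So a dense open set of points have a neighbourhood on which (A) or (B) holds, or on which $|\mu|^2\neq0$ and $\kappa=0$. Assume (ii) and consider a neighbourhood of the last kind. If $n=1$ then $\cD=0$. If $\varepsilon=-1$ then $g'(X,X)<0$, so $l\geq1$ and $\cD$ has signature $(4k,4l-4)$, which is definite. By Lemma \ref{lem:null} we have $\Lambda_X=0$ in both cases, and (i) follows from Theorem \ref{thm2}.

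Now assume that (ii) fails. Let $T$ be a Hermitian module of real dimension $4n+4$, of signature $(4k+4,4l)$ if $\varepsilon=-1$. Let $M'$ be the $\varepsilon$-quaternionic projective space of lines $\A z$ with $h(z,z)>0$. Its cone is locally $T$, with $\Theta=\frac12\omega(z,dz)$ and $t=\frac12h(z,z)$. A skew-symmetric $\A$-linear map $B:T\to T$ induces a Killing vector field $X$ with
\[
\hat X=Bz\;,\qquad\hat\mu=-\tfrac12h(Bz,z)\;,\qquad d\hat\beta=2g(B\cdot,\cdot)\;.
\]
Suppose that $B^2=0$, that $B$ has real rank greater than four, and that the polynomial $|h(Bz,z)|^2$ is not identically zero. Then $\kappa=0$, and $\hat\mu$ is invertible at a generic $z$. At such a $z$ we have $T=\A z\oplus(\A Bz)^\perp$. If $\Lambda_X$ vanished there, then by Lemma \ref{lem:null} the map $B$ would send $(\A Bz)^\perp$ into $\A Bz$. Its rank would then be at most four. So $\Lambda_X\neq0$ on a dense set, and by Theorem \ref{thm2} the pair $(M',X)$ is nowhere in the image. It remains to find $B$.

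If $\varepsilon=-1$, then $k\geq1$ and $l\geq2$, so $T$ contains an isotropic submodule with basis $y_1,y_2$. The map $Bz:=\sum_jh(z,y_j)\,i\,y_j$ has the required properties, with rank eight.

If $\varepsilon=+1$, write elements of $T$ as matrices with two rows $z_1,z_2$ in a symplectic vector space $(\R^{2n+2},\sigma)$, and let
\begin{equation}\label{eq:model}
h(z,z')=\begin{pmatrix}\sigma(z_1,z_2')&-\sigma(z_1,z_1')\\ \sigma(z_2,z_2')&-\sigma(z_2,z_1')\end{pmatrix}\;.
\end{equation}
Since $n\geq2$, there is an isotropic subspace with basis $y_1,y_2,y_3$. Let $B$ act on each row by $e\mapsto\sum_j\sigma(e,y_j)y_j$. Then $B^2=0$ and $B$ has rank six. Moreover $|h(Bz,z)|^2$ is the Gram determinant of the two vectors $(\sigma(z_1,y_j))_j$ and $(\sigma(z_2,y_j))_j$ in $\R^3$, which is not identically zero.
\end{proof}

\section{Explicit metrics from null rotations}

In this section we work out a family of examples of type II. Let $n\geq2$, and use the model \eqref{eq:model} with rows $z_1=(u,v)$ and $z_2=(x,y)$ in $\R^n\times\R^n$, where $\sigma(z_1,z_2)=u\cdot y-v\cdot x=:w$. Denote its flat form by $\omega_0$, and put $\xi:=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. For any $\phi\in C_c^\infty(\R^n)$ consider the X-ray transform
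\[
H(x,u):=\int_{\R}\phi(u+\lambda x)\,d\lambda\;,\qquad x\neq0\;,
\]
and write $H_i$ and $H_{ij}$ for its derivatives with respect to $u$. It satisfies $x^iH_i=0$ and John's equations $\partial H_i/\partial x^j=\partial H_j/\partial x^i$.

By John's equations, substituting the coframe $(du^i,\,dv_i+H_{ij}dx^j)$, $(dx^i,dy_i)$ for the rows in \eqref{eq:model} gives
\[
\omega=\omega_0-\xi\,d(H_jdx^j)\;,\qquad g=du\cdot dy-dx\cdot dv-H_{ij}\,dx^idx^j\;.
\]
The form $\omega$ is closed, so $g$ is a para-hyper-K\"ahler metric of plane wave type. The vector field $Z:=x\cdot\partial_u+y\cdot\partial_v$ annihilates each $H_j$. Therefore $\cL_Z\omega=[\xi,\omega]$, and clearly $\xi Z=0$.

We take $\theta_M=\frac12\omega_0(z,dz)-\xi H_jdx^j$ and $\tilde Z=Z+[\xi,s]\,\partial_s$. Since $\theta_M(Z)=-\frac12w\,\xi$, we find
\[
P=\left\{s=\tfrac14(2t-w)\begin{pmatrix}1&0\\0&-1\end{pmatrix}+s_+\xi\;:\;s_+\in\R\right\}\;.
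\]
The submanifold $M':=\{t=1,\ s_+=0\}$ is transversal to $\cK$ where $w\neq2$. On it,
\[
A=\frac12\begin{pmatrix}x\cdot dv-y\cdot du&\;v\cdot du-u\cdot dv-2H_jdx^j\\ x\cdot dy-y\cdot dx&\;y\cdot du-x\cdot dv\end{pmatrix}\;,
\]
and \eqref{eq:gprime} reads $g'=g-2\det A$. By Theorem \ref{thm1},
\begin{align*}
g'={}&du\cdot dy-dx\cdot dv-H_{ij}\,dx^idx^j+\tfrac12\,(x\cdot dv-y\cdot du)^2\\
&-\tfrac12\,(x\cdot dy-y\cdot dx)\,(u\cdot dv-v\cdot du+2H_jdx^j)
\end{align*}
is para-quaternionic K\"ahler on $\{x\neq0,\ w\neq2\}\subset\R^{4n}$ for every $\phi$, with scalar curvature $8n(n+2)$. The vector field $X=2Z/(2-w)$ is Killing, with the nilpotent moment map $\mu=\xi$. In particular, none of the pairs $(g',X)$ is obtained from the theorem of \cite{DV}. By Proposition \ref{prop:unique}, the pair $(g',X)$ determines the metric $g$ up to local homothety.

\end{document}
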